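\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\sL}{\mathsf L}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Cube}{\operatorname{Cube}}
\newcommand{\Low}{\operatorname{Low}}
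\newcommand{\St}{\operatorname{St}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\cofib}{\operatorname{cofib}}
\newcommand{\Sh}{\mathit{Sh}}
\newcommand{\muSh}{\mu\mathit{Sh}}
\newcommand{\MS}{\mathit{SS}}
\newcommand{\ms}{\mathit{ss}}

\title{Cubical singularities and the classification of microlocal stalks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nadler realized the modules over a tree quiver as microlocal sheaves along a Legendrian singularity. We determine all categories that can be realized in this way by subanalytic Legendrian singularities. They are the representation categories of the stable $\infty$-categories with finitely many cells. Each one occurs for a subcomplex of a product of trivalent vertices, and each exact functor between such stable categories occurs as a microlocal restriction functor. In characteristic zero, the answer is the class of finite cell dg categories defined over $\Q$. The analogous statement is false in every positive characteristic. We also realize every finite quiver by a singularity of dimension two, which is optimal outside Dynkin type $A$.
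\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In~\cite{N}, Nadler attaches to a tree $T$ a Legendrian singularity of dimension $|T|-1$, and proves that microlocal sheaves along it are modules over $T$ regarded as a quiver. This paper asks what can take the place of the tree, and gives a complete answer. The singularities we need are again combinatorial, and they include piecewise linear models of the arboreal ones. We state the results first, and compare them with earlier work in Section~\ref{s motivation}.

\subsection{Summary}

Fix a commutative ring $k$, or more generally an $E_\infty$-ring. Categories will be $\infty$-categories, and $\Mod_k$ is the unbounded derived category.

By a \emph{Legendrian singularity} of dimension $n$, we mean the germ $(L,p)$ of a closed subanalytic Legendrian subset of an analytic cooriented contact manifold of dimension $2n+1$. Its \emph{microlocal stalk} $\muSh_{L,p}$ is the category of germs at $p$ of microlocal sheaves supported on $L$. We impose no condition on ranks. The finite rank objects used in~\cite{N} correspond below to diagrams with perfect values.

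Let $E$ be a finite set. A word $w\in\{0,1,*\}^E$ names a face of the cube $2^E$ of subsets of $E$. It also names an orthant in a product of $|E|$ trivalent vertices. To a nonempty set of words $W$, we associate the union $\sL_W$ of its orthants, and call this a \emph{cubical singularity}. Let $\Cube_k(W)$ be the category of diagrams $2^E\to\Mod_k$ which are cartesian on every face not in $W$.

\begin{thm}\label{thm cubical}
There is an equivalence $\muSh_{\sL_W,0}\simeq\Cube_k(W)$. The restriction functors to the strata of $\sL_W$ are given by passing to faces and taking fibers.
\end{thm}

For a suitable $W$, the space $\sL_W$ is the arboreal singularity of a tree, and we recover the calculations of~\cite{N}. Any finite poset can be treated in the same way. Our main theorem describes everything that arises when $W$ is arbitrary, and shows that no other singularity gives anything more.

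Call a small stable category \emph{finite} if it can be built from $0$ in finitely many steps of two kinds: adjoin a new object with a morphism to it from an old one, or kill an old object. This is the analogue over the sphere spectrum of a finite cell dg category. We write $\Rep_k(A)$ for the category of exact functors $A\to\Mod_k$.

\begin{thm}\label{thm main}
For a $k$-linear category $\cC$, the following are equivalent:
\begin{enumerate}
\item $\cC$ is the microlocal stalk of a Legendrian singularity;
\item $\cC$ is the microlocal stalk of a cubical singularity;
\item $\cC\simeq\Rep_k(A)$ for a finite stable category $A$.
\end{enumerate}
Moreover, let $\varphi:A\to B$ be any exact functor between finite stable categories. Then there are a cubical singularity and a stratum of it, independent of $k$, for which the microlocal restriction functor is $\varphi^*:\Rep_k(B)\to\Rep_k(A)$.
\end{thm}

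Over a field, one would like to state this in terms of dg categories. Recall that a dg category is \emph{finite cell}~\cite{TV} if it has finitely many objects, its underlying graded category is free on morphisms $g_1,\dots,g_m$, and each $dg_i$ involves only the earlier generators. The natural guess is that the microlocal stalks are the finite cell categories defined over the prime field. Whether this is true depends on the characteristic.

\begin{thm}\label{thm fields}
Let $k$ be a field.

(1) If $k$ has characteristic zero, the microlocal stalks over $k$ are exactly the categories $\Mod(\cB\otimes_\Q k)$, for $\cB$ a finite cell dg category over $\Q$.

(2) If $k$ has characteristic $p>0$, every microlocal stalk has the form $\Mod(\cB\otimes_{\Fp}k)$, for $\cB$ finite cell over $\Fp$. The converse fails, even when $\cB$ is a finite-dimensional directed algebra.
\end{thm}

\begin{example}
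For any $k$, local systems on a finite complex form the microlocal stalk at a single point. Over $\Q$, so does the ind-completion of any dg category with a full exceptional collection, or of any admissible subcategory of one. Every finitely presented $\Q$-algebra is $H^0$ of the endomorphisms of a compact generator of some stalk.
\end{example}

The cubical singularities of Theorem~\ref{thm main} have large dimension. For quivers, we can reach the least possible dimension by a different construction.

\begin{thm}\label{thm quiver}
Let $Q$ be a nonempty finite quiver, with loops, multiple arrows and oriented cycles allowed. Then $\Mod(kQ)$ is the microlocal stalk of a Legendrian singularity of dimension two. If $k$ is a field, no smaller dimension is possible unless $Q$ is a Dynkin quiver of type $A$.
\end{thm}

No fixed dimension suffices for all finite categories (Remark~\ref{rem unbounded}). We do not determine the least dimension for a general one.

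\subsection{Motivation and earlier work}\label{s motivation}

Microlocal stalks are the local pieces from which the category of a Lagrangian skeleton is glued. Arboreal singularities, developed further in~\cite{Nexp,AGEN}, are designed to keep these pieces simple. Theorem~\ref{thm main} shows how much is gained by this. The stalk of a general singularity is as complicated as the category of sheaves with prescribed subanalytic Lagrangian microsupport on an arbitrary compact manifold (Remark~\ref{rem global}).

The implication $(1)\Rightarrow(3)$ is essentially known. It follows from the description of microsupport conditions by microstalks in~\cite{Nwms,GPS}; see also~\cite[Appendix B]{HSW}. We include a proof since we need it uniformly in $k$. In the other direction, particular classes of categories have been realized by constructible sheaves, among them coherent sheaves on toric stacks~\cite{Ku} and modules over homotopy path algebras~\cite{FH}. To our knowledge, the realization of all finite categories and functors is new, as are Theorem~\ref{thm fields} and the generality of Theorem~\ref{thm quiver}. Efimov~\cite{E} has characterized the finite cell dg categories among the homotopically finitely presented ones by a $K$-theoretic obstruction; we will not use this.

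Several of our tools come from elsewhere. The singularities attached to posets in Section~\ref{s posets} are, up to conventions, the rectilinear skeleta of Huang and Zhou~\cite{HZ}, and Theorem~\ref{thm cubical} is a routine extension of the calculation of their sheaves. Mapping cylinders of finite posets are used as in~\cite{BM}. The counterexample in characteristic $p$ is an instance of von Staudt's construction, familiar from Murphy's law~\cite{V}. For trees, links in low dimensions appear in Shende's work~\cite{S}. Our planar fronts use the local models of~\cite{STZ,ABS}, together with the idea of doubling a front, due to Guillermou and developed in~\cite{NS}.

\section{Cubical singularities}

\subsection{Construction}

Let $Y\subset T^*\R$ be the union of the three closed rays
$$
Y_0=\{x\le0,\ \xi=0\},\qquad Y_1=\{x\ge0,\ \xi=0\},\qquad Y_*=\{x=0,\ \xi\le0\}.
$$
For a finite set $E$ and a word $w\in\{0,1,*\}^E$, put $Y_w=\prod_{e\in E}Y_{w(e)}\subset T^*\R^E$.

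\begin{defn}
For a nonempty subset $W\subset\{0,1,*\}^E$, set $\Lambda_W=\bigcup_{w\in W}Y_w$. The \emph{cubical singularity} $\sL_W$ is the Legendrian lift of this conic Lagrangian:
$$
\sL_W=\{(x,0;[\xi+dt])\mid (x,\xi)\in\Lambda_W\}\subset S^*(\R^E\times\R_t).
$$
We write $0$ for its central point $(0,0;[dt])$.
\end{defn}

We identify $\sL_W$ with $\Lambda_W$ as a space. We also regard a word $w$ as the face of $2^E$ consisting of those $S$ that contain $w^{-1}(1)$ and avoid $w^{-1}(0)$. A diagram $V:2^E\to\Mod_k$ is \emph{cartesian} on $w$ if its total fiber on that face vanishes. Thus it is cartesian on a vertex when its value there is zero, and on an edge when the arrow is invertible.

\subsection{Combinatorial description}

A \emph{partial word} is a function $u:E'\to\{0,1,*\}$ on a subset $E'\subset E$. Let $W/u$ be the set of words $w'$ on $E\setminus E'$ such that $(u,w')\in W$. Let $\sL(u)\subset Y^E$ be the open cell on which the coordinate $e$ lies in $Y_{u(e)}\setminus\{0\}$ for $e\in E'$, and vanishes otherwise.

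The following facts are immediate from the definition. The space $\sL_W$ is stratified by the cells $\sL(u)$ with $W/u\ne\emptyset$. Its link is the simplicial complex whose facets are the graphs of the words in $W$, viewed as subsets of $E\times\{0,1,*\}$. Near $\sL(u)$, it is the product $\sL(u)\times\sL_{W/u}$. In particular, normal slices of cubical singularities are again cubical.

\subsection{Example: posets and trees}\label{s posets}

For $S\subset E$, set
$$
\sL[S]=\prod_{e\in S}(Y_1\cup Y_*)\times\prod_{e\notin S}(Y_1\cup Y_0).
$$
Identify $\sL[S]$ with $\R^E$ so that each $Y_1$ is a positive half-axis. Then $\sL[S]$ and $\sL[S']$ meet along the quadrant where the coordinates in the symmetric difference of $S$ and $S'$ are nonnegative.

For a nonempty family $\cP\subset2^E$, let $\sL_\cP=\bigcup_{S\in\cP}\sL[S]$, and let $W_\cP$ be its set of words. Every nonempty finite poset is isomorphic to such a family.

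\begin{prop}
If $E\ne\emptyset$, the link of $\sL_\cP$ is homotopy equivalent to a bouquet of $|\cP|$ spheres of dimension $|E|-1$.
\end{prop}

\begin{proof}
Delete from the link of each $\sL[S]$ the open simplex where all coordinates are negative. These $|\cP|$ simplices are distinct. In what remains of $\sL[S]\setminus\{0\}$, the straight line homotopy to $(1,\dots,1)$ avoids the origin and the negative orthant. These homotopies agree on overlaps. So the link is obtained from a contractible complex by attaching $|\cP|$ cells of dimension $|E|-1$.
\end{proof}

\begin{example}\label{ex tree}
Let $T$ be a rooted tree with edge set $E$. For a vertex $\alpha$, let $S_\alpha$ be the set of edges not on the path from $\alpha$ to the root, and let $\cP=\{S_\alpha\}$. The symmetric difference of $S_\alpha$ and $S_\beta$ is the path from $\alpha$ to $\beta$.

The Euclidean space attached to $\alpha$ in~\cite[\S2.1]{N} has one coordinate for each vertex $\gamma\ne\alpha$. Label this coordinate by the edge leading from $\gamma$ toward $\alpha$. Nadler's gluing then becomes ours, so $\sL_\cP$ is homeomorphic to the arboreal singularity of $T$. The poset $\cP$ is generated by the quiver whose arrows point to the root. We do not claim that the two Legendrian embeddings are contactomorphic.
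\end{example}

\section{Microlocal sheaves}

\subsection{Background}

For a sheaf $F$ on an analytic manifold $M$, write $\MS(F)\subset T^*M$ for its microsupport and $\ms(F)\subset S^*M$ for the part at infinity. We will use four standard facts from~\cite{KS}. For unbounded complexes and general coefficients, see~\cite{GPS,JT,NS}.

\smallskip
(M1) \emph{Constructibility} \cite[Chapter 8]{KS}. Sheaves with microsupport in a given closed conic subanalytic Lagrangian are all constructible for a single subanalytic triangulation. Conversely, sheaves constructible for a given subanalytic stratification all have microsupport in a single such Lagrangian. For a Whitney stratification, a sheaf is constructible if and only if its microsupport lies in the union of the conormal bundles. For a triangulation, or for the stratification of $\R^E$ by signs of coordinates, constructible sheaves are functors on the poset of strata.

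\smallskip
(M2) \emph{Microstalks} \cite[\S6.5, \S7.5]{KS}. Suppose $\MS(F)$ lies in a closed conic subanalytic Lagrangian $N$. Then $\MS(F)$ is itself of pure dimension $\dim M$, if nonempty. Let $C$ be a connected submanifold which is open in $N$. Let $f$ be an analytic function with $f(x)=0$, such that the graph of $df$ meets $C$ transversally at $(x,df_x)$. Then $\MS(F)$ contains $C$ if the \emph{microstalk} $(\Gamma_{\{f\ge0\}}F)_x$ is nonzero, and is disjoint from $C$ otherwise.

\smallskip
(M3) \emph{Stalks} \cite[Proposition 5.2.3, \S7.2]{KS}, \cite[\S7.1]{NS}. The category $\muSh_{L,p}$ is invariant under contactomorphisms of germs. Suppose $L\subset S^*M$ is closed and $p$ is its only point over $x$. Then $\muSh_{L,p}$ is the category of germs at $x$ of sheaves with $\ms(F)\subset L$, modulo constant sheaves. Equivalently, it is the full subcategory of such germs with $F_x=0$.

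\smallskip
(M4) \emph{Submanifolds} \cite[Propositions 5.4.4, 6.6.1]{KS}. Let $i:Z\to M$ be a closed submanifold and $p$ a conormal covector at $x\in Z$. Then $i_*$ identifies germs at $x$ of sheaves on $Z$ with germs at $p$ of microlocal sheaves whose support lies over $Z$. The set $\MS(i_*G)$ is the preimage of $\MS(G)$ under $T^*M|_Z\to T^*Z$.

\subsection{Stalk calculation}

\begin{prop}\label{prop stalk}
There is an equivalence $\muSh_{\sL_W,0}\simeq\Cube_k(W)$. The value at $S\subset E$ of the cube attached to a sheaf is its stalk on the orthant where $x_e>0$ for $e\in S$ and $x_e<0$ for $e\notin S$.
\end{prop}

\begin{proof}
By (M4) for the hyperplane $t=0$, we must compute germs of sheaves on $\R^E$ with microsupport in $\Lambda_W$. Such a sheaf is constructible for the sign stratification. On any open box about the origin, it is therefore a functor $F$ on the poset $\{-,0,+\}^E$, where $0$ lies below $-$ and $+$.

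The union of the conormal bundles of the strata is a product of crosses, and has $4^{|E|}$ orthants. Consider one on which $\xi_e$ has sign $\epsilon_e$ for $e\in I$, and $x_e$ has sign $\epsilon_e$ for $e\notin I$. Apply (M2) with
$$
f=\sum_{e\in I}\epsilon_ex_e+\sum_{e\notin I}(x_e-c\,\epsilon_e)^2,
$$
for small $c>0$. Near the test point, $\{f<0\}$ is convex and is covered by the sets $\{\epsilon_ex_e<0\}$, for $e\in I$. Sections over an intersection of these sets form the stalk on the smallest stratum that it meets. Hence the microstalk is obtained by applying, in each coordinate, one of the four functors
$$
F_-,\qquad F_+,\qquad \fib(F_0\to F_+),\qquad \fib(F_0\to F_-).
$$
They correspond to the rays $x<0$, $x>0$, $\xi<0$ and $\xi>0$, respectively.

These four functors jointly detect zero. So the microstalks on all orthants with $\xi_e>0$ vanish if and only if all arrows $F_0\to F_-$ in the direction $e$ are invertible. When this holds for every $e$, the functor $F$ is the same as a cube $V:2^E\to\Mod_k$. Its microstalk on $Y_w$ is then the total fiber of $V$ on the face $w$, and we conclude by (M2).
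\end{proof}

\subsection{Restriction functors}

Let $u$ be a partial word on $E'$ with $W/u\neq\emptyset$. Given a cube $V$ on $E$, define a cube $V/u$ on $E\setminus E'$ as follows. Fix the coordinates where $u$ is $0$ or $1$ at those values, and take total fibers in the directions $I=u^{-1}(*)$. The next proposition completes the proof of Theorem~\ref{thm cubical}.

\begin{prop}\label{prop res}
The microlocal stalk of $\sL_W$ at a point of $\sL(u)$ is $\Cube_k(W/u)$, and the restriction functor is $V\mapsto V/u$.
\end{prop}

\begin{proof}
The point is conormal to $Z=\{t=0,\ x_e=0\text{ for }e\in I\}$. Near it, $\sL_W$ is the preimage of the product of $\Lambda_{W/u}$ with a zero section. So (M4) and Proposition~\ref{prop stalk} identify the stalk.

Let $F$ be constructible for the sign stratification, and let $e\in I$. Consider the natural maps
$$
F\longleftarrow\Gamma_{\{x_e\le0\}}F\longrightarrow(\Gamma_{\{x_e\le0\}}F)_{\{x_e=0\}}.
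$$
Their cones are external products with $k_{\{x_e\ge0\}}$ and $k_{\{x_e<0\}}$ respectively, so have microsupport in $\{\xi_e\ge0\}$. Both maps are therefore invertible at our point. The last sheaf is $\fib(F_0\to F_+)$, placed on the hyperplane $x_e=0$. Repeating this for each $e\in I$ gives the formula.
\end{proof}

\begin{example}
For $\cP\subset 2^E$, left Kan extension gives an equivalence
$$
\Fun(\cP,\Mod_k)\simeq\Cube_k(W_\cP).
$$
To see this, let $P_S$ be the cube with value $k$ on the sets containing $S$, and zero elsewhere. It is noncartesian on exactly the words of $\sL[S]$. Left Kan extensions are generated under colimits and shifts by the $P_S$ with $S\in\cP$, so they lie in $\Cube_k(W_\cP)$. Conversely, suppose $V\in\Cube_k(W_\cP)$ vanishes on $\cP$. For $S\notin\cP$, the face of all subsets of $S$ is not in $W_\cP$, so $V(S)=0$ by induction on $|S|$. This gives essential surjectivity.

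Let $\cS\subset\cP$ consist of the sets containing $u^{-1}(*)$ and avoiding $u^{-1}(0)$. Restriction to $\sL(u)$ kills $P_S$ for $S\in\cP\setminus\cS$. For $S\in\cS$, it sends $P_S$ to $P_{S\setminus E'}$, up to a shift independent of $S$. In Example~\ref{ex tree}, the family $\cS$ is a subtree, and $S\mapsto S\setminus E'$ contracts some of its edges. These are the restriction functors of~\cite{N}.
\end{example}

\section{Classification}

\subsection{Finite stable categories}

We work with small stable categories and exact functors, without passing to idempotent completions.

\begin{defn}
Let $X$ be an object of a stable category $A$.

(1) The \emph{extension} $A[X\to Z]$ is the stable category freely obtained by adjoining an object $Z$ and a morphism $X\to Z$. An exact functor out of it consists of an exact functor $F$ out of $A$ and a morphism with source $F(X)$.

(2) The \emph{quotient} $A/X$ is the Verdier quotient. An exact functor out of it is an exact functor out of $A$ that kills $X$.

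We call $A\to A[X\to Z]$ and $A\to A/X$ \emph{elementary steps}. A stable category is \emph{finite} if it is obtained from $0$ by finitely many of them.
\end{defn}

Shifting $X$ changes neither step. Every object of $A/X$ comes from $A$. A pushout of an elementary step is an elementary step.

\begin{lemma}\label{lem functor}
Every exact functor $\varphi:A\to B$ between finite stable categories is a finite composite of elementary steps.
\end{lemma}

\begin{proof}
We first treat the codiagonal $A\sqcup A\to A$, by induction on the construction of $A$. If $A\to A'$ is an elementary step, the codiagonal of $A'$ factors as
$$
A'\sqcup A'\longrightarrow A'\sqcup_AA'\longrightarrow A'.
$$
The first functor is a pushout of the codiagonal of $A$. For a quotient, the second is an equivalence. For an extension, the middle category has two new morphisms $X\to Z_1$ and $X\to Z_2$. The second functor is then obtained by adjoining a morphism $Z_1\sqcup_XZ_2\to Z$, and killing the cones of $Z_1\to Z$ and $Z_2\to Z$.

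In general, factor $\varphi$ as $A\to A\sqcup B\to B$. These two functors are pushouts of $0\to B$ and of the codiagonal of $A$.
\end{proof}

\subsection{Presentations by posets}

Let $P$ be a finite poset. Let $\St(P)$ be the stable subcategory of presheaves of spectra on $P$ generated by the objects $y(p)=\Sigma^\infty_+\Map(-,p)$. Exact functors out of $\St(P)$ are the same as functors $V$ out of $P$.

Write $\Low(P)$ for the lattice of lower sets of $P$. For $D\in\Low(P)$, put $y(D)=\colim_Dy$ and $V(D)=\colim_DV$. To extend $V$ over a new maximal element lying above exactly $D$ is to give a morphism with source $V(D)$. In particular, $\St(P)$ is finite.

\begin{defn}
A \emph{presentation} is a finite poset $P$ with a set $\cR$ of pairs of lower sets $D\subset D'$. It presents the quotient $A(P,\cR)$ of $\St(P)$ by the cones of the corresponding maps $y(D)\to y(D')$.
\end{defn}

The main point is that relations of this special form suffice to kill any object.

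\begin{lemma}\label{lem object}
Let $X\in A(P,\cR)$. There are a presentation $(P',\cR')$ and a monotone map $r:P'\to P$ with the following properties.
\begin{enumerate}
\item The map $r$ induces an equivalence $A(P',\cR')\simeq A(P,\cR)$. It takes $y(r^{-1}D)$ to $y(D)$, naturally in $D\in\Low(P)$.
\item A shift of $X$ corresponds to $\cofib(y(D_0)\to y(D_1))$, for some lower sets $D_0\subset D_1$ of $P'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift $X$ to $\St(P)$. By a \emph{cell} in a presheaf of spaces, we will mean a copy of $\Map(-,p)\times D^{j+1}$ attached along $\Map(-,p)\times S^j$.

Step 1. We claim that $X[m]\simeq\Sigma^\infty H$ for some $m$, where the pointed presheaf $H$ is obtained from the point by attaching finitely many cells. The object $X$ is a finite iterated extension of shifts of the $y(p)$. So by induction, we may assume that it is the cone of a map $y(p)[j]\to\Sigma^\infty H'$, with $H'$ of the required form. This map is a stable homotopy class of $H'(p)$. For large $m$, it comes from a map $S^{j+m}\to\Sigma^mH'(p)$. Attach a cell to $\Sigma^mH'$ along this map to obtain $H$.

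Step 2. For a monotone map of finite posets $\pi:K\to P$, let $K_p=\{a\in K\mid\pi(a)\ge p\}$. Let $h_K$ be the presheaf whose value at $p$ is the order complex $|K_p|$. Then
$$
\Sigma^\infty_+h_K\simeq\colim_K\,y\circ\pi,
$$
and $h_P$ is the point. We claim that the base point $*\to H$ is equivalent to $h_P\to h_K$, for some $K\supset P$ with $\pi|_P$ the identity.

Suppose a cell is to be attached to $h_K$ along a map $S^j\to|K_p|$. Approximate this by a simplicial map from a triangulated sphere, with face poset $J$. Sending a simplex to the largest element of its image gives a monotone map $g:J\to K_p$ in the same homotopy class. Set
$$
K'=K\sqcup J\sqcup\{c\}.
$$
For $b\in J$ and $a\in K$, declare that $b<c$, and that $b<a$ when $g(b)\le a$. Extend $\pi$ by the constant value $p$. It remains monotone, because $g$ lands in $K_p$.

No chain contains both $c$ and an element of $K$. Hence $h_{K'}$ is the union of $h_{K\sqcup J}$ and $h_{J\sqcup\{c\}}$ along $h_J$. The last two presheaves are $\Map(-,p)\times D^{j+1}$ and $\Map(-,p)\times S^j$. The map $g$ gives a deformation retraction of the first onto $h_K$. So $h_{K'}$ is the required cell attachment, and the claim follows by induction. We obtain
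$$
X[m]\simeq\cofib\big(\colim_Py\to\colim_Ky\circ\pi\big).
$$

Step 3. Let $P'=P_0\sqcup K\sqcup P$ be the mapping telescope of $P_0\to K\to P$, where $P_0$ is a second copy of $P$. Thus $a\le b$ when $a$ lies in the layer of $b$ or an earlier one, and its image in the layer of $b$ is at most $b$. Let $r$ be the projection to the last layer. It is left adjoint to the inclusion of that layer.

It follows that $r^*$ identifies functors on $P$ with functors on $P'$ that invert all the arrows $a\to r(a)$. It also follows that $D$ is cofinal in $r^{-1}D$. So (1) holds if $\cR'$ consists of the preimages of the pairs in $\cR$, together with the pairs $P'_{\le a}\subset P'_{\le r(a)}$. For (2), take $D_0=P_0$ and $D_1=P_0\sqcup K$, and note that $K$ is cofinal in $D_1$.
\end{proof}

\begin{prop}\label{prop present}
Let $\varphi:A(P,\cR)\to B$ be a finite composite of elementary steps. Then $B$ has a presentation $(P',\cR')$, with a union-preserving map $\iota:\Low(P)\to\Low(P')$ such that $\varphi(y(D))\simeq y(\iota D)$ naturally in $D$. In particular, every finite stable category has a presentation.
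\end{prop}

\begin{proof}
It suffices to treat one step. By Lemma~\ref{lem object}, we may assume that its object is $X=\cofib(y(D_0)\to y(D_1))$. For the quotient by $X$, add the pair $D_0\subset D_1$ to $\cR$.

For the extension, first adjoin a maximal element $o$ lying above exactly $D_0$, with the relation $\emptyset\subset D_0\cup\{o\}$. This forces $V(o)=0$, and does not change the category. Now $y(D_1\cup\{o\})$ is the pushout $y(D_1)\sqcup_{y(D_0)}0=X$. Adjoin a further maximal element lying above exactly $D_1\cup\{o\}$. In both cases, old lower sets remain lower sets.
\end{proof}

\subsection{Realization}

We now turn a presentation into a set of words. Each lower set will receive its own coordinate, so that each relation becomes an edge of a cube.

\begin{lemma}\label{lem cube}
Let $(P,\cR)$ be a presentation, and let $\lambda:E\to\Low(P)$ be a surjection from a finite set. For $S\subset E$, put $\lambda(S)=\bigcup_{e\in S}\lambda(e)$. There is a nonempty set of words $W$, independent of $k$, such that
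$$
\Rep_k(A(P,\cR))\longrightarrow\Cube_k(W),\qquad V\longmapsto\big(S\mapsto V(\lambda(S))\big)
$$
is an equivalence.
\end{lemma}

\begin{proof}
Choose a preimage $e_D$ of each lower set $D$. Let $W$ consist of all faces except the following:
\begin{enumerate}
\item[(a)] the edges $S\subset S\cup\{e\}$ with $\lambda(e)\subset\lambda(S)$;
\item[(b)] the vertex $\emptyset$;
\item[(c)] for incomparable $D,D'$, the square from $\{e_{D\cap D'}\}$ to $\{e_{D\cap D'},e_D,e_{D'}\}$;
\item[(d)] for $D\subsetneq D'$ in $\cR$, the edge $\{e_D\}\subset\{e_D,e_{D'}\}$.
\end{enumerate}
The vertex $E$ belongs to $W$, so $W$ is nonempty.

The map $\lambda:2^E\to\Low(P)$ has the right adjoint $\sigma(D)=\{e\mid\lambda(e)\subset D\}$, and $\lambda\sigma$ is the identity. Each arrow $S\to\sigma\lambda(S)$ is a composite of edges of type (a). So $\lambda^*$ identifies functors $N$ on $\Low(P)$ with cubes that are cartesian on those edges.

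Conditions (b) and (c) then say that $N(\emptyset)=0$, and that $N(D\cup D')$ is the pushout of $N(D)$ and $N(D')$ over $N(D\cap D')$. The left Kan extension $D\mapsto V(D)$ of a functor $V$ on $P$ has these properties. Conversely, they imply that $N$ is such an extension. This follows by induction on $|D|$, since a nonempty lower set is either principal or a union of two smaller incomparable ones. Finally, (d) imposes the relations $\cR$.
\end{proof}

The implication $(3)\Rightarrow(2)$ of Theorem~\ref{thm main} now follows from Proposition~\ref{prop present}, Lemma~\ref{lem cube} and Theorem~\ref{thm cubical}. The implication $(2)\Rightarrow(1)$ is trivial.

\begin{proof}[Proof of the last assertion of Theorem~\ref{thm main}]
Choose a presentation $(P,\cR)$ of $A$. By Lemma~\ref{lem functor} and Proposition~\ref{prop present}, we obtain a presentation $(P',\cR')$ of $B$ and a map $\iota$. Apply Lemma~\ref{lem cube} to
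$$
E_0=\Low(P)\to\Low(P),\qquad E_1=E_0\sqcup\Low(P')\to\Low(P'),
$$
where the maps are the identity and $(\iota,\mathrm{id})$. This gives sets of words $W_0$ and $W_1$ for $A$ and $B$. The functor $\varphi^*$ becomes restriction to the face $2^{E_0}\subset2^{E_1}$.

Put $E=E_1\sqcup\{o\}$, and let $u$ be the partial word equal to $0$ on $E\setminus E_0$. Let $W$ consist of all faces of $2^E$ except the following:
\begin{enumerate}
\item the edges in the direction $o$;
\item the faces $(w,1)$, for $w$ a word on $E_1$ not in $W_1$;
\item the faces $(w,u)$, for $w$ a word on $E_0$ not in $W_0$.
\end{enumerate}
The first two families cut out $\Cube_k(W_1)$. The third imposes nothing further, since restriction takes $\Cube_k(W_1)$ into $\Cube_k(W_0)$. On the other hand, $W/u=W_0$. By Proposition~\ref{prop res}, the restriction functor to $\sL(u)$ is $\varphi^*$.
\end{proof}

\subsection{Arbitrary singularities}

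The following completes the proof of Theorem~\ref{thm main}.

\begin{prop}\label{prop converse}
For any Legendrian singularity $(L,p)$, there is a finite stable category $A$ such that $\muSh_{L,p}\simeq\Rep_k(A)$ for every $k$.
\end{prop}

\begin{proof}
Work in a Darboux chart $\R^{2n}\times\R$ centered at $p$. The projection of $L$ to $\R^{2n}$ has a tangent cone of dimension at most $n$. The symplectic group acts transitively on $\R P^{2n-1}$, and $2(n-1)<2n-1$. So a generic Lagrangian plane meets this cone only at zero. After a contactomorphism and shrinking, we may thus assume that $L\subset S^*\R^{n+1}$ is as in (M3), with $p$ its only point over $x$.

By (M1), choose a triangulation, with $x$ as a vertex, for which all sheaves with $\ms(F)\subset L$ are constructible. Germs at $x$ of constructible sheaves are functors on the finite poset $P$ of simplices containing $x$. Their microsupports lie in a fixed Lagrangian $N$. Near $x$, stratify $N$ by finitely many connected subanalytic strata, compatibly with the zero section and the cone over $L$.

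Let $C_1,\dots,C_m$ be the top-dimensional strata that lie outside these two sets and whose closures meet $T^*_x\R^{n+1}$. By (M2), we have $\ms(F)\subset L$ near $x$ if and only if one chosen microstalk vanishes on each $C_i$. We can choose the test points in the open star of $x$.

Such a microstalk is the fiber of $F(U)\to F(U\cap\{f<0\})$, for a small ball $U$ that depends only on the triangulation and on $f$. Refine the triangulation so that both open sets are unions of open simplices. Then both terms are finite limits of stalks of $F$. Hence the microstalk is evaluation at an object $X_i\in\St(P)$ that does not depend on $k$. By (M3), we may take $A$ to be the quotient of $\St(P)$ by $y(x),X_1,\dots,X_m$.
\end{proof}

\begin{remark}\label{rem global}
Let $M$ be a compact analytic manifold, and $\Lambda\subset T^*M$ a closed conic subanalytic Lagrangian. The same argument, with the poset of all simplices, shows that $\Sh_\Lambda(M)\simeq\Rep_k(A)$ for a finite $A$. So $\Sh_\Lambda(M)$ is the microlocal stalk of a cubical singularity.
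\end{remark}

\subsection{Coefficients in a field}

\begin{lemma}\label{lem dg}
(1) For a finite stable category $A$, there is a finite cell dg category $\cA$ over $\Z$ such that $\Rep_k(A)\simeq\Mod(\cA\otimes k)$ for every commutative ring $k$.

(2) Every finite cell dg category over $\Q$ is Morita equivalent to $\cA\otimes\Q$ for some $\cA$ arising in this way.
\end{lemma}

\begin{proof}
(1) We construct $\cA$ step by step, together with an exact functor from $A$ to one-sided twisted complexes over $\cA$ that induces the equivalence. For an extension at $X$, adjoin an object $Z$ and the components of a closed morphism $X\to Z$. For a quotient by $X$, adjoin the components of a homotopy $h$ with $dh=\mathrm{id}_X$. Since the twisted complex $X$ is one-sided, these components can be ordered so that the differential of each involves only earlier generators.

(2) We induct on cells. Adjoining an object is the extension at $X=0$. Suppose that we are to adjoin a generator $g$ with $dg=f$. Between objects that come from $A$, the cohomology of the morphism complexes over $\Q$ is the rationalization of the homotopy groups of the mapping spectra of $A$. So a nonzero multiple of the class of $f$ lifts to a morphism $\tilde f:a[j]\to b$ in $A$. Rescaling $g$, we may assume that the multiple is $1$.

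Now take the extension $\cofib(\tilde f)\to Z$, and kill the cone of the composite $b\to Z$. A morphism out of $\cofib(\tilde f)$ which is invertible on $b$ is the same as a nullhomotopy of $\tilde f$. So these two steps adjoin $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm fields}]
Theorem~\ref{thm main} and Lemma~\ref{lem dg} give (1) and the first assertion of (2). It remains to construct the counterexample.

Let $\cB$ be the $\Fp$-linear category whose objects are a symbol $s$ and the nonzero subspaces $U\subset\Fp^3$. Put
$$
\Hom(s,s)=\Fp,\qquad\Hom(s,U)=U,\qquad\Hom(U,U')=\Fp\ \text{ for }U\subset U'.
$$
All other morphism spaces vanish, and composition is given by the inclusions. This category is finite-dimensional and directed, so its cobar-bar resolution is finite cell.

Suppose that $\Mod(\cB\otimes k)$ is a microlocal stalk. Then it is equivalent to $\Mod(\cA\otimes k)$, with $\cA$ finite cell over $\Z$. Let $R$ be the quotient of a Cohen ring of $k$ by $p^2$. Thus $R$ is local, $R/p=k$, and $pR\simeq k$.

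The representable $\cB\otimes k$-modules correspond to $\cA\otimes k$-modules $M_a$, for $a\in\cB$. They have finite-dimensional values, and $\Hom(M_a,M_b)=\Hom_\cB(a,b)\otimes k$ is concentrated in degree zero. Since $\Ext^2(M_a,M_a)=0$, each $M_a$ lifts to an $\cA\otimes R$-module $\widetilde M_a$ with finite free values~\cite{L}. Concretely, represent $M_a$ by graded vector spaces with zero differential and by matrices for the generators, and lift the matrices arbitrarily. The error in the relations is $p$ times a cocycle of degree two in the standard complex computing $\Ext^*(M_a,M_a)$. A primitive corrects the matrices and the differential.

Since $\cA$ is finite cell, $\Hom(\widetilde M_a,\widetilde M_b)$ is a perfect complex over $R$. Its reduction is concentrated in degree zero, so it is a free module. We have therefore lifted $\cB\otimes k$ to an $R$-linear category with free morphism modules.

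In this lift, identify $\Hom(s,\Fp^3)$ with $R^3$, compatibly with the standard basis modulo $p$. Composition with a generator of $\Hom(U,\Fp^3)$ embeds $\Hom(s,U)$ as a direct summand $\widetilde U\subset R^3$. A composite of generators $U\to U'\to\Fp^3$ is a generator, so $U\subset U'$ implies $\widetilde U\subset\widetilde U'$. Thus the points and lines of $\mathbb P^2(\Fp)$ lift to $\mathbb P^2(R)$, with all their incidences.

Over $R$, two points with distinct reductions lie on a unique line, and dually. After a change of basis congruent to the identity, the three coordinate points and $(1:1:1)$ have their standard lifts. Then so do the line at infinity, the affine lines $y=0$, $y=1$ and $y=x$, and their points at infinity.

Suppose the affine point $(m,0)$ lifts to $(m,0)$, for an integer $m$. The line of slope one through it meets $y=1$ at $(m+1,1)$. The vertical line through that point meets $y=0$ at $(m+1,0)$. So $(m+1,0)$ lifts to $(m+1,0)$. Starting from $m=0$, we find after $p$ steps that $p=0$ in $R$. This is a contradiction.
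\end{proof}

\section{Quivers in dimension two}

\subsection{Cones}

By a \emph{front}, we mean a finite union of graphs $t=f(x)$ of piecewise polynomial $C^1$ functions on compact intervals. We coorient it by $dt$, and write $\Gamma\subset S^*\R^2$ for its Legendrian lift. Let $\Sh_\Gamma(\R^2)_c$ be the category of compactly supported sheaves with $\ms(F)\subset\Gamma$.

\begin{lemma}\label{lem cone}
The category $\Sh_\Gamma(\R^2)_c$ is the microlocal stalk of a Legendrian singularity of dimension two, homeomorphic to the cone on $\Gamma$.
\end{lemma}

\begin{proof}
Define $q:\{s>0\}\subset\R^3\to\R^2$ by $q(s,y,z)=(y/s,z/s^2)$. Let $L\subset S^*\R^3$ be the closure of the pullback of $\Gamma$. Its front is made of the graphs $z=s^2f(y/s)$, whose gradients are $O(s)$. So $L$ is a semialgebraic cone on $\Gamma$, and its only point over $s=0$ is $p=(0;[dz])$. We compute the stalk by (M3), using small boxes about the origin.

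Suppose $\ms(F)\subset L$ and $F_0=0$. Over $s>0$, the microsupport annihilates the fibers of $q$, which are intervals. So $F=q^*G$ there, with $\ms(G)\subset\Gamma$~\cite[Proposition 5.4.5]{KS}. Since $(0;ds)\notin\MS(F)$, the constant sheaf $F|_{s<0}$ has stalk $F_0=0$. Hence $F$ vanishes on the component of the complement of the front that contains $\{s<0\}$. It follows that $G$ has compact support, and that $F$ is the extension by zero of $q^*G$.

Conversely, let $G\in\Sh_\Gamma(\R^2)_c$, and let $F$ be the extension by zero of $q^*G$. Its support meets $\{s\le0\}$ at most at the origin, so $\ms(F)\subset L\cup S^*_0\R^3$. The set $S^*_0\R^3\setminus\{p\}$ is connected and disjoint from $L$. The microstalk on it for the test function $s$ is $F_0=0$. So $\ms(F)\subset L$ by (M2). Finally, pullback along $q$ and extension by zero are both fully faithful.
\end{proof}

\subsection{Planar fronts}

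Along a smooth strand of a front, a sheaf with $\ms(F)\subset\Gamma$ is a morphism from the stalk above the strand to the stalk below it. On a vertical strip without singular points, it is therefore a chain of morphisms, which we read from top to bottom.

At a transverse crossing of two straight strands, it is a cartesian square from the top region to the bottom region. This is the calculation of Proposition~\ref{prop stalk}, with only the word $**$ omitted. We need one further local model.

\begin{lemma}\label{lem vertex}
Suppose $a$ strands meet a point $v$ from the left and $b$ from the right, all with the same tangent line, where $a+b\ge1$. Then a sheaf near $v$ with $\ms(F)\subset\Gamma$ is the same as two chains from $F_v$ to a common object, of lengths $a$ and $b$, with an identification of their composites. A chain of length zero is understood to be an identity.
\end{lemma}

\begin{proof}
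On a punctured neighborhood of $v$, the sheaf is a pair of chains from the top stalk $N$ to the bottom stalk $N'$. Its sections form the equalizer $K$ of the two composites $N\rightrightarrows N'$. An extension across $v$ is a morphism $F_v\to K$.

The cosphere at $v$ minus the one point of $\Gamma$ is connected. Apply (M2) to it with the test function $x-x(v)$. The remaining condition is that $F_v\to K\to N$ be invertible. So an extension is a section of $K\to N$, that is, an identification of the two composites.
\end{proof}

Sheaves on the whole plane are obtained from these local models by taking fiber products over vertical strips.

\subsection{Wires}

We will draw fronts whose strands are grouped in consecutive pairs, called \emph{wires}. A vertical slice between the moves defined below gives a chain
$$
G_0\to V_1\to G_1\to\dots\to V_m\to G_m.
$$
We say that the wires \emph{carry} the objects $V_i$, and call the $G_i$ the \emph{gaps}. For a compactly supported sheaf, $G_0=0$. Reading from left to right, we use the following moves.

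\smallskip
\emph{Birth and death.} In a birth, a strand begins at a free end and then splits tangentially into two. By Lemma~\ref{lem vertex}, this creates a wire $G\to V\to G$ whose composite is the identity. A death is the mirror image. If the gaps vanish, neither move imposes a condition on $V$ or adds further data.

\emph{Cup and cap.} A cup consists of two births, one above the other, followed by a crossing of the two middle strands. It creates two wires
$$
G\to M\to X\to M'\to G
$$
whose total composite is the identity. The crossing gives a cartesian square from $M$ to $M'$, with other vertices $G$ and $X$. If the gaps $G$ and $X$ vanish, the data are exactly an object $M$, with $M'=M[1]$. A cap is the mirror image.

\emph{Swap.} Two adjacent wires pass through each other by four crossings. This gives a $3\times3$ diagram with cartesian squares, whose corners are the gaps. Suppose the corners vanish. The diagram is the left Kan extension from its first row $0\to V\to0$ and its first column $0\to V'\to0$. So the data are exactly the pair $(V,V')$, and the two wires exchange positions.

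\emph{Contact.} The two strands bordering a gap merge tangentially and then separate again. Suppose the gaps vanish, and the upper and lower wires carry $V$ and $V'$. By Lemma~\ref{lem vertex}, both objects pass through unchanged. The additional data are a morphism $V\to V'$ with two nullhomotopies, or equivalently a morphism $V[1]\to V'$.

\emph{Zigzag.} Make a cup in the gap directly below a given wire. Then join that wire to the upper of the two new wires by a cap.

\smallskip
The role of the zigzag is to force the gaps to vanish.

\begin{lemma}\label{lem zigzag}
If the gap above a zigzag vanishes, then so do all of its gaps. In that case, the data of the zigzag are exactly the object $V$ on the incoming wire, and the outgoing wire carries $V[2]$.
\end{lemma}

\begin{proof}
Between the cup and the cap, the slice contains a chain
$$
G\to V\to G'\to M\to X\to M'\to G''.
$$
The cup shows that $G'\to G''$ is invertible, and the cap shows that $G\to X$ is invertible. By the two-out-of-six property, all three morphisms $G\to G'\to X\to G''$ are invertible. If $G=0$, the cap identifies $M$ with $V[1]$, and the cup identifies $M'$ with $M[1]$.
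\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm quiver}]
Begin with one cup for each vertex $v$ of $Q$, placed one above another. Call its upper wire $v^-$ and its lower wire $v^+$. Then treat the arrows one at a time. For an arrow $v\to w$, use swaps to bring $v^-$ directly above $w^+$, and make a contact between them. At the end, terminate every wire by a death.

After the initial cups, and after each swap and each contact, insert a \emph{round} of zigzags, one on every wire. Let $\Gamma$ be the lift of the resulting front.

Consider a compactly supported sheaf. Applying Lemma~\ref{lem zigzag} from top to bottom, we see that all gaps vanish in each round. Every gap in the front meets some round or lies in the unbounded region, so all gaps vanish. We may therefore compute $\Sh_\Gamma(\R^2)_c$ from the descriptions of the moves with vanishing gaps.

The initial cups contribute an arbitrary object $V_v$ for each vertex. After $r$ rounds, the wires $v^-$ and $v^+$ carry $V_v[2r-1]$ and $V_v[2r]$. Swaps, zigzags and deaths add no data. The contact for an arrow $v\to w$ adds an arbitrary morphism $V_v[2r]\to V_w[2r]$. Thus $\Sh_\Gamma(\R^2)_c\simeq\Mod(kQ)$, and we conclude by Lemma~\ref{lem cone}.
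\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of the second assertion of Theorem~\ref{thm quiver}]
In dimension zero, the stalk is $\Mod_k$. In dimension one, we recall why only type $A$ occurs. Suppose the singularity has $r$ half-branches, and put it in the position used in Proposition~\ref{prop converse}. Its front then consists of $r$ subanalytic strands with a common tangent line at a point $v$.

The proof of Lemma~\ref{lem vertex} applies to this front. By (M3), the stalk is obtained by setting $F_v=0$, which leaves the representations of a quiver of type $A_{r-1}$.

If $\Mod(kQ)$ is equivalent to this category, then $kQ$ is finite-dimensional, so $Q$ is acyclic. An acyclic quiver derived equivalent to $A_{r-1}$ is itself of type $A_{r-1}$~\cite{H}.
\end{proof}

\begin{remark}\label{rem unbounded}
Take $k=\Q$. For a singularity of dimension $n$, the poset in Proposition~\ref{prop converse} has chains of at most $n+2$ elements. Its incidence algebra has global dimension at most $n+1$. Rouquier dimension does not increase under quotients, so the compact objects of the stalk have Rouquier dimension at most $n+1$; see~\cite{BC} for bounds of this kind in symplectic geometry.

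The algebra $\Q[x_1,\dots,x_m]$ has a finite cell model, and its perfect complexes have Rouquier dimension $m$~\cite{R}. So its modules form a microlocal stalk, but not in any dimension below $m-1$.
\end{remark}

\end{document}
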